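\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rmax}{\RR_{\max}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gp}{^{\mathrm{gp}}}
\newcommand{\av}{^{\natural}}
\newcommand{\dn}{{\downarrow}}

\title{The descent theorem for commutative semirings}
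\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semiring, effective descent, pure morphism, comonadicity, semicharacter}
\subjclass[2020]{16Y60, 18F20, 18C15, 20M14}

\begin{document}

\begin{abstract}
A morphism of commutative rings is of effective descent for modules exactly when it is pure. We show that this theorem of Olivier, Joyal and Tierney fails for commutative semirings in two independent ways, even over a semifield: a pure morphism need not be a descent morphism, and a descent morphism need not be effective. We then give a replacement for semirings in which $2$ and $3$ generate the unit ideal, a class containing all rings, idempotent semirings, and algebras over semifields. There, the descent morphisms are the morphisms that split after dualising into the closed unit disc, and a descent datum along such a morphism is effective precisely when its semilattice of supports is generated by invariants. The hypothesis on $2$ and $3$ is necessary for the first characterisation. As an application, we show that descent is always effective over $\QQ_{\ge0}$, over $\RR_{\ge0}$, and over the tropical real numbers.
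\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A morphism $f\colon A\to B$ of commutative rings may be regarded as a cover when the $A$-modules can be reconstructed from $B$-modules with gluing data. One may ask for three degrees of reconstruction. The morphism is \emph{pure} if every $A$-module $M$ embeds in $B\otimes_A M$. It is a \emph{descent morphism} if the following diagram is always an equaliser.
\begin{equation}\label{fork}
M\longrightarrow B\otimes_A M\rightrightarrows B\otimes_A B\otimes_A M
\end{equation}
It is an \emph{effective descent morphism} if, in addition, all gluing data arise from $A$-modules. Thus
\begin{equation}\label{implications}
\text{effective descent}\implies\text{descent}\implies\text{pure}.
\end{equation}
For rings, both implications are reversible. This sharp form of Grothendieck's faithfully flat descent is due to Olivier~\cite{Oli70} and to Joyal and Tierney; proofs may be found in \cite{Mes00,JT04}. The theorem does not appear to depend on subtraction. Joyal and Tierney proved it with sup-lattices in place of abelian groups~\cite{JT84}, and Mesablishvili extended it to a class of closed categories that includes all elementary toposes and all $*$-autonomous categories~\cite{Mes12}.

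These results omit the most basic setting without subtraction, that of commutative monoids. Here rings are replaced by \emph{semirings}, which are the coordinate algebras of geometry over $\NN$, of positivity, and of tropical schemes~\cite{TV09,Bor16,GG16,BJ24}. Faithfully flat descent is known for semirings~\cite{TV09,Bor16}. As far as we are aware, it has remained open whether either implication in \eqref{implications} can be reversed.

Our first aim is to settle this question: neither can. The semifield $\QQ_{\ge0}$ has a pure extension that is not a descent morphism (Theorem~\ref{pure-not-descent}), and there is a totally ordered idempotent semifield with a descent morphism that is not effective (Theorem~\ref{descent-not-effective}). The second example shows that infinite joins are essential to the theorem of Joyal and Tierney, since modules over an idempotent semiring are the finitary counterparts of their modules.

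\subsection{Characters and supports}

Our second aim is to identify what is true instead. We do so for semirings $A$ with $2A+3A=A$, for which the two failures turn out to have distinct causes.

The gap between purity and descent is caused by positivity. A morphism of rings is pure exactly when it splits after dualising into the circle group. We prove that a morphism of semirings out of $A$ is a descent morphism exactly when it splits after dualising into the closed unit \emph{disc} (Theorem~\ref{descent-theorem}). This criterion fails over every semiring with $2A+3A\ne A$ (Proposition~\ref{optimal}).

The gap between descent and effective descent is entirely idempotent. Imposing the relation $1+1=1$ on a module yields its semilattice of \emph{supports}, and we prove that a descent datum is effective as soon as its supports are generated by invariants (Theorem~\ref{effectivity-theorem}). A module over a ring has only one support, and so the classical theorem is a special case.

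The strategy of dualising a descent datum to obtain a split coequaliser is taken from \cite{JT84,Mes00,Mes12}. Those arguments use that dualisation sends coreflexive equalisers to coequalisers. Dualisation into the disc lacks this property, and most of our work goes into establishing the instances we need. For this we rely on the theory of semicharacters of Hewitt and Zuckerman~\cite{HZ56} and Ross~\cite{Ros59}.

\subsection{Outline of the paper}

Section~\ref{sec-main} contains the two counterexamples, the statements of the two positive theorems, and their applications. Section~\ref{sec-monoids} collects the facts we need about commutative monoids, and Section~\ref{sec-dual} shows that dualisation reflects isomorphisms. The descent theorem is proved in Section~\ref{sec-descent}, and the effectivity theorem in Section~\ref{sec-effective}.

\begin{remark}
We do not characterise the descent morphisms out of semirings, such as $\NN$, in which $2A+3A\ne A$. Nor do we give a criterion for effective descent over a general idempotent semiring that avoids quantifying over descent data.
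\end{remark}

\subsection{Notation}

Monoids and semirings are commutative and unital. A module is a commutative monoid with a biadditive action, and tensor products are those representing bilinear maps. We write $\DD=\{z\in\CC:|z|\le1\}$ for the unit disc under multiplication, and $\UU\subset\DD$ for the circle. Modules are written additively, except for modules of $\DD$-valued functions. The group completion of a monoid $F$ is $F\gp$. The Boolean semiring is $\BB=\{0,1\}$, with $1+1=1$, and the tropical semifield is $\Rmax=(\RR_{\ge0},\max,\times)$.

\section{The descent theorem and its applications}\label{sec-main}

We start with the definitions needed to state our results. Some proofs in this section refer forward to Sections~\ref{sec-monoids}--\ref{sec-effective}, which use only the definitions given here.

\subsection{Descent data, supports and hulls}

Fix a morphism of semirings $f\colon A\to B$. For an $A$-module $M$, put $TM=B\otimes_A M$ and $\eta_M(m)=1\otimes m$. The parallel maps in \eqref{fork} are $\eta_{TM}$ and $T\eta_M$. For a $B$-module $N$,  write $\mu\colon TN\to N$ for the action.

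\begin{definition}
A \emph{descent datum} comprises a $B$-module $N$ and a $B$-linear map $\rho\colon N\to TN$, where $B$ acts on the first factor of $TN$, such that
\begin{enumerate}
\item $\mu\circ\rho=1_N$;
\item $T\rho\circ\rho=T\eta_N\circ\rho$.
\end{enumerate}
An element $n\in N$ is \emph{invariant} if $\rho(n)=\eta_N(n)$. The datum is \emph{effective} if it is isomorphic to $(TM,T\eta_M)$ for some $A$-module $M$.
\end{definition}

The functor $M\mapsto(TM,T\eta_M)$ is left adjoint to the functor taking invariants. It is fully faithful exactly when $f$ is a descent morphism, and an equivalence exactly when $f$ is an effective descent morphism.

\begin{definition}
For elements of a monoid $M$, write $x\le y$ if $x+z=y$ for some $z$, and $x\preceq y$ if $x\le ny$ for some $n\in\NN$. Write $x\asymp y$ if $x\preceq y\preceq x$. We refer to the $\asymp$-classes simply as \emph{classes}. The semilattice of \emph{supports} is $S(M)=M/{\asymp}$.
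\end{definition}

This is the largest idempotent quotient of $M$, so that $S(M)=\BB\otimes_\NN M$.

\begin{definition}
A monoid is \emph{regular} if each of its classes is a group. We then write $-x$ for the inverse of $x$ in its class, so that $x-x$ is the unique idempotent in that class. A semiring or module is \emph{regular} if its additive monoid is.
\end{definition}

Regular monoids are the same as modules over the semiring $\EE$ obtained by adjoining a new zero to $\ZZ$, and all monoid morphisms between them are $\EE$-linear. The \emph{hull} $\widehat M=\EE\otimes_\NN M$ is therefore the reflection of $M$ into regular monoids. Being tensor products, supports and hulls commute with $T$, and take descent data to descent data. Moreover $S(\widehat M)=S(M)$.

\subsection{Two counterexamples}

We begin with the failure of effectivity, which can be verified directly.

\begin{theorem}\label{descent-not-effective}
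There is a descent morphism $f\colon A\to B$ of totally ordered idempotent semirings, with $A$ a semifield, that is not an effective descent morphism.
\end{theorem}

\begin{proof}
Let $G$ be the free abelian group on $t_1,t_2,\dots$, written multiplicatively. Order it by declaring $\prod_k t_k^{n_k}<1$ when the first nonzero exponent is positive. Thus $t_k<t_{k+1}^n$ for all $n\in\NN$. Let $A=G\cup\{0\}$, with $0$ least and with $\max$ as addition. Let $B$ be the set of nonempty down-closed subsets of $A$, with union as addition and elementwise multiplication. Put $f(a)=\dn a$.

We first show that $f$ is a descent morphism. For an $A$-module $M$, let $I(M)$ be the set of nonempty down-closed subsets of $M$ that are closed under addition. This is an $A$-module, whose operations are the down-closures of the elementwise ones. Since each $b\in B$ is a chain, $(b,m)\mapsto\dn\{am:a\in b\}$ is bilinear. It induces a linear map $\pi_M\colon TM\to I(M)$ with $\pi_M(1\otimes m)=\dn m$, and so $\eta_M$ is injective. Suppose that $z=\sum_i b_i\otimes m_i$ satisfies $\eta_{TM}(z)=T\eta_M(z)$. Applying $\pi_{TM}$ gives
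\[
\dn z=\dn\Big\{1\otimes\textstyle\sum_i a_im_i : a_i\in b_i\Big\}.
\]
Hence $z\le1\otimes m\le z$ for some $m\in M$. Since $\le$ is antisymmetric on idempotent monoids, $z=1\otimes m$, and \eqref{fork} is an equaliser.

Next, define $e_k=\{a\in A: a\le t_k^n\text{ for all }n\in\NN\}\in B$. Then $t_ke_k=e_k$, and $t_k\le e_j\le t_j\le1$ in $B$ whenever $j>k$. Consequently, for an element $x$ of any $B$-module,
\begin{equation}\label{sandwich}
t_kx=x\quad\implies\quad e_jx=t_jx=x\ \text{ for all }j>k.
\end{equation}
It follows that $N=\{b\in B: t_kb=b\text{ for some }k\}$ is an ideal of $B$. It contains every $e_k$, and is nonzero since $t_1\in e_2$.

Suppose that $t_kn=n$ and that $j,l>k$. Apply \eqref{sandwich} to $B\otimes_A N$ and $B\otimes_A B$, with $B$ acting on the \emph{second} factor. As $t_k$ lies in $A$, it passes across the tensor, and we obtain
\begin{equation}\label{slide}
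n\otimes e_j=n\otimes e_je_l=n\otimes e_l\ \text{ in }B\otimes_A N,
\qquad
n\otimes e_j=n\otimes1\ \text{ in }B\otimes_A B.
\end{equation}
We may therefore define a $B$-linear map $\rho\colon N\to TN$ by $\rho(n)=n\otimes e_j$ for all sufficiently large $j$. By \eqref{sandwich} we have $\mu\rho(n)=ne_j=n$, and by \eqref{slide} we have
\[
T\rho(\rho(n))=n\otimes e_j\otimes e_{j+1}=n\otimes1\otimes e_{j+1}=T\eta_N(\rho(n)).
\]
Thus $(N,\rho)$ is a descent datum. If $n$ is invariant, then $n\otimes1=1\otimes n$ in $B\otimes_A B$ by \eqref{slide}, so that $n\in A$ because $f$ is a descent morphism. But $0$ is the only element of $A$ fixed by some $t_k$. Hence $N$ is nonzero and has no nonzero invariants, and cannot be effective.
\end{proof}

\begin{remark}
The module $N$ above is flat over $B$. Indeed, multiplication identifies $N\otimes_B L$ with $\{x\in L:t_kx=x\text{ for some }k\}$, the inverse being $x\mapsto e_j\otimes x$ for large $j$, and this functor of $L$ preserves finite limits.
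\end{remark}

For the second counterexample, we introduce the hypothesis under which we shall work from now on.

\begin{definition}
We say that $2$ and $3$ are \emph{comaximal} in $A$ if $2A+3A=A$.
\end{definition}

This holds in every regular semiring, where $1=3+2\cdot(-1)$, and so in every ring and every idempotent semiring. It holds in every semifield, where $2$ is invertible or zero. It passes from a semiring to all of its algebras.

\begin{theorem}\label{pure-not-descent}
If $2$ and $3$ are comaximal in $A$, then $A\to\widehat A$ is pure, but is not a descent morphism unless $A$ is regular. In particular, $\QQ_{\ge0}\to\widehat{\QQ_{\ge0}}$ is pure and is not a descent morphism.
\end{theorem}

\begin{proof}
Here $TM=\widehat M$, and $\eta_M$ is injective by Lemma~\ref{embedding}. Since the hull is a reflection, $\eta_{TM}=T\eta_M$, and so the equaliser of these maps is all of $\widehat M$. If descent holds, then $A\cong\widehat A$.
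\end{proof}

\subsection{The descent theorem}

A \emph{character} of a monoid $M$ is a monoid morphism $M\to\DD$. If $M$ is an $A$-module, its characters form an $A$-module $M^*$, with pointwise multiplication as addition and $(a\chi)(x)=\chi(ax)$. There are natural isomorphisms $(L\otimes_A M)^*\cong\Hom_A(L,M^*)$.

\begin{definition}
The morphism $f$ is \emph{dually split} if $f^*\colon B^*\to A^*$ has an $A$-linear section.
\end{definition}

\begin{theorem}[Descent theorem]\label{descent-theorem}
Every descent morphism of semirings is dually split. If $2$ and $3$ are comaximal in $A$, then every dually split morphism $f\colon A\to B$ is a descent morphism.
\end{theorem}

\begin{theorem}[Effectivity theorem]\label{effectivity-theorem}
Suppose that $2$ and $3$ are comaximal in $A$. If $f\colon A\to B$ is a descent morphism, then the following are equivalent for a descent datum $N$.
\begin{enumerate}
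\item $N$ is effective.
\item $N$ is generated over $B$ by its invariants.
\item $S(N)$ is generated over $B$ by its invariants.
\end{enumerate}
Consequently, a morphism $f\colon A\to B$ is an effective descent morphism if and only if it is dually split and $S(f)\colon S(A)\to S(B)$ is an effective descent morphism.
\end{theorem}

The hypothesis of the descent theorem cannot be weakened.

\begin{proposition}\label{optimal}
For every semiring $A$, the morphism $A\to A[1/2]\times A[1/3]$ is dually split. It is a descent morphism only if $2$ and $3$ are comaximal in $A$.
\end{proposition}

\begin{proof}
The group $U$ of roots of unity of $2$-power order is divisible, so $\UU=U\times U'$ for some subgroup $U'$. Thus $\DD\setminus\{0\}=((0,1]\times U')\times U$. The two projections, extended by $0\mapsto0$, are endomorphisms $p,q$ of $\DD$ with $p(z)q(z)=z$. Squaring is bijective on $p(\DD)$, and cubing is bijective on $q(\DD)$. For $\chi\in A^*$, the composites $p\chi$ and $q\chi$ therefore have unique extensions $\chi_2\colon A[1/2]\to p(\DD)$ and $\chi_3\colon A[1/3]\to q(\DD)$. Sending $\chi$ to $(x,y)\mapsto\chi_2(x)\chi_3(y)$ gives a section, which is $A$-linear by uniqueness.

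The inclusion $2A+3A\subseteq A$ becomes an isomorphism on inverting either $2$ or $3$. Base change along a descent morphism reflects isomorphisms, which proves the second claim.
\end{proof}

\subsection{Applications}

We first determine when purity suffices for descent.

\begin{corollary}\label{regular-base}
Suppose that $2$ and $3$ are comaximal in $A$. Every pure morphism out of $A$ is a descent morphism if and only if $A$ is regular.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{pure-not-descent}. If $A$ is regular, so are all its modules. A pure morphism is then dually split by Corollary~\ref{extension}(2) and Lemma~\ref{splitting}, and Theorem~\ref{descent-theorem} applies.
\end{proof}

Next we give conditions under which descent is automatically effective.

\begin{corollary}\label{automatic}
Suppose that $2$ and $3$ are comaximal in $A$, and that $S(A)$ is finite or isomorphic to $\Rmax$. Then every descent morphism $f\colon A\to B$ is effective.
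\end{corollary}

\begin{proof}
The morphism $S(f)$ is a descent morphism, since $S(A)$-modules are the idempotent $A$-modules. By Theorem~\ref{effectivity-theorem} we may replace $f$ by $S(f)$, and need only show that each descent datum $N$ is generated by invariants. Given $n\in N$, write $\rho(n)=\sum_i b_i\otimes n_i$ and $\rho(n_i)=\sum_j b_{ij}\otimes n_{ij}$, with all $b_i$ and $n_{ij}$ nonzero. Then
\begin{equation}\label{coassociativity}
\sum_{i,j}b_i\otimes b_{ij}\otimes n_{ij}=\sum_i b_i\otimes1\otimes n_i,
\qquad
\sum_j b_{ij}\otimes\rho(n_{ij})=\sum_j b_{ij}\otimes\eta_N(n_{ij}).
\end{equation}

Suppose that $A$ is finite. The characters of a finite idempotent monoid are the indicator functions of its principal down-sets, so $A\cong A^{**}$. Dualising a section of $f^*$ gives a linear map $r\colon B\to B^{**}\to A^{**}\cong A$ with $r(1)=1$. Put $m_i=\sum_j r(b_{ij})n_{ij}$. Applying $r$ to the middle factor of the first equation in \eqref{coassociativity}, and then applying $\mu$, gives $n=\sum_i b_im_i$. Applying $r$ to the first factor of the second equation shows that $m_i$ is invariant.

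Suppose that $A=\Rmax$. Define $r(b)=\inf\{a\in A:b\le f(a)\}\in[0,\infty]$. This is linear, and $r(1)=1$ because $f$ is injective. For an $A$-module $L$, adjoin an absorbing element $\infty$ fixed by the nonzero scalars. With the conventions $\infty\cdot0=0$ and $\infty\cdot x=\infty$ for $x\ne0$, we obtain a linear map
\begin{equation}\label{partial}
TL\to L\cup\{\infty\},\qquad b\otimes x\mapsto r(b)x.
\end{equation}
Each $b_i\otimes n_{ij}$ is nonzero, since the map $B\times N\to\BB$ detecting pairs of nonzero elements is bilinear. Apply \eqref{partial} to the middle factor of the first equation in \eqref{coassociativity}. The right-hand side is not sent to $\infty$, so every $r(b_{ij})$ is finite. The argument now concludes as before.
\end{proof}

\begin{example}
A ring $A$ is regular and has $S(A)=0$. Corollaries~\ref{regular-base} and \ref{automatic} thus recover the theorem of Olivier, Joyal and Tierney.
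\end{example}

\begin{example}
Every injective morphism out of $\Rmax$ is pure, by \eqref{partial}, and hence is an effective descent morphism. For $\QQ_{\ge0}$ and $\RR_{\ge0}$ we have $S(A)=\BB$, so the effective descent morphisms are exactly the dually split ones.
\end{example}

\begin{example}
Let $A=\{0\}\cup\RR_{>0}^2$ and $B=\RR_{\ge0}^2$, so that $S(A)=\BB$. A character of $A$ either vanishes on all nonzero elements or vanishes nowhere. In the first case, extend it to $B$ by zero. In the second, it extends uniquely to a morphism $\chi\colon\RR^2\to\CC^\times$, and $|\chi(b)|\le1$ for $b\in B$ because $nb+1\in A$ for all $n$. These extensions define an $A$-linear section, so $A\to B$ is an effective descent morphism.

This is not a consequence of flatness or of splitting. Let $t=(1,2)$. The equaliser of $t$ and $1$ is zero on $A$ but not on $B$, so $B$ is not flat. The linear system $b+b'=1$, $tb=b$, $tb'=2b'$ is solvable in $B$ but not in $A$, so $A\to B$ is not a filtered colimit of split monomorphisms out of $A$.
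\end{example}

Finally, all of our results on morphisms, including the counterexamples, apply equally to descent in the category of affine schemes over $\NN$.

\begin{proposition}
A morphism of semirings is a descent morphism, or an effective descent morphism, for commutative algebras if and only if it is so for modules.
\end{proposition}

\begin{proof}
A descent datum for algebras is one in which $N$ is a $B$-algebra and $\rho$ is an algebra morphism. Its invariants form a subalgebra, so the unit and counit of the descent adjunction for algebras are instances of those for modules. Conversely, the unit at a module $M$ and the counit at a datum $N$ are direct summands of those at the square-zero extensions $A\oplus M$ and $B\oplus N$.
\end{proof}

\section{Prerequisites on commutative monoids}\label{sec-monoids}

Most of this section is classical; see \cite{HZ56,Ros59} and \cite[\S4.3]{CP61}. We give proofs in the forms that we shall use.

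\subsection{The hull}

The hull $\widehat M$ is the disjoint union of the group completions of the classes of $M$. Explicitly, its elements are the formal differences $x-y$ with $x\asymp y$, where $x-y=x'-y'$ if and only if $x\asymp x'$ and $x+y'+z=x'+y+z$ for some $z\asymp x$. Indeed, these differences form a regular monoid, to which any morphism from $M$ to a regular monoid extends uniquely.

Comaximality will enter only through the following observation.

\begin{lemma}\label{eventual}
Suppose that $2$ and $3$ are comaximal in $A$. Let $x,y$ be elements of an $A$-module, and let $M$ be a submodule.
\begin{enumerate}
\item If $nx=ny$ for all sufficiently large $n$, then $x=y$.
\item If $nx\in M$ for all sufficiently large $n$, then $x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Raising $1=2a+3b$ to the power $2k$ gives $1=2^ka_k+3^kb_k$ for some $a_k,b_k\in A$. Hence $x=a_k(2^kx)+b_k(3^kx)$ for all $x$ and $k$.
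\end{proof}

\begin{lemma}\label{embedding}
If $2$ and $3$ are comaximal in $A$, then $M\to\widehat M$ is injective for every $A$-module $M$.
\end{lemma}

\begin{proof}
If $x$ and $y$ have the same image, then $x+w=y+w$ for some $w$ with $x\asymp w\asymp y$. Choose $k$ with $w\le kx$ and $w\le ky$. Then $x+kx=y+kx$ and $x+ky=y+ky$. For $n\ge2k$, repeated use of these equations gives $nx=kx+(n-k)y=ny$.
\end{proof}

\subsection{Characters}

A \emph{face} of a monoid is a down-closed submonoid. The indicator function $1_F$ of a face $F$ is a character. Any character satisfies $|\chi(y)|\le|\chi(x)|$ when $x\le y$, so the set on which it is nonzero is a face.

We shall construct characters using the following form of the Hahn--Banach theorem (cf.~\cite[Chapter~4]{Goo86}).

\begin{lemma}\label{hahn-banach}
Let $P$ be a submonoid and $H$ a subgroup of an abelian group $W$, with $W=H-P$. Every morphism $\lambda\colon H\to\RR$ that is nonnegative on $H\cap P$ extends to a morphism $W\to\RR$ that is nonnegative on $P$.
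\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to extend to $H+\ZZ w$. Consider the numbers $\lambda(h)/n$ with $nw-h\in P$, and the numbers $\lambda(h')/n'$ with $h'-n'w\in P$, where $h,h'\in H$ and $n,n'\ge1$. Both sets are nonempty, and $\lambda(h)/n\le\lambda(h')/n'$ since $nh'-n'h\in P$. Choose $c$ between the two sets. Then $\lambda(h)+nc\ge0$ whenever $h+nw\in P$, for $n\in\ZZ$. In particular $h+nw\mapsto\lambda(h)+nc$ is well defined, and it is the required extension.
\end{proof}

\begin{lemma}[Ross~\cite{Ros59}]\label{ross}
Let $M$ be a submonoid of $N$. A character $\chi$ of $M$ extends to $N$ provided that $|\chi(y)|\le|\chi(x)|$ whenever $x,y\in M$ and $x\le y$ in $N$.
\end{lemma}

\begin{proof}
Let $F_0\subseteq M$ be the set on which $\chi$ is nonzero, and let $F$ be its down-closure in $N$. This is a face, and $F\cap M=F_0$ by hypothesis. Any equality in $F\gp$ is witnessed by adding an element of $F_0$ to both sides. Hence $F_0\gp$ is a subgroup of $F\gp$, and the hypothesis shows that $-\log|\chi|\colon F_0\gp\to\RR$ is nonnegative on elements lying in the image of $F$. Extend $-\log|\chi|$ to $F\gp$ by Lemma~\ref{hahn-banach}, and extend $\chi/|\chi|$ using divisibility of $\UU$. Together these give a character of $F$, which we extend by zero to $N$.
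\end{proof}

\begin{corollary}\label{extension}
Every character of a submonoid $M\subseteq N$ extends to $N$ in each of the following cases.
\begin{enumerate}
\item $M$ is the equaliser of a pair of monoid morphisms $g,h\colon N\to L$.
\item $M$ and $N$ are regular.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $x+z=y$ with $x,y\in M$ and $z\in N$. We verify the condition of Lemma~\ref{ross}.

In case (1), put $w=g(x)=h(x)$. Then $w+g(z)=w+h(z)$, and by induction $w+ng(z)=w+nh(z)$. Thus $x+nz\in M$. From $ny=(n-1)x+(x+nz)$ we get $|\chi(y)|^n\le|\chi(x)|^{n-1}$ for all $n\ge2$, and so $|\chi(y)|\le|\chi(x)|$.

In case (2), $\chi$ takes values in $\UU\cup\{0\}$. If $\chi(x)=0$, then $\chi(y)=0$ because $y=(x-x)+y$ in $M$.
\end{proof}

Let $R$ be a regular monoid, and let $W$ be a class of $R$ with identity $o$. A group morphism $\theta\colon W\to\CC^\times$ extends to a monoid morphism $\theta^\sharp\colon R\to(\CC,\times)$, given by $\theta^\sharp(z)=\theta(z+o)$ if $z\preceq o$, and $\theta^\sharp(z)=0$ otherwise. The following separation lemma will be used in the proofs of both theorems.

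\begin{lemma}\label{separation}
With $R$, $W$ and $o$ as above, let $M$ be a submonoid of $R$, let $C=M\cap W$, and let $u\in C$. Suppose that $W=C-C$, and that $C$ lies in a single class of $M$.
\begin{enumerate}
\item For all $w\in W$ and $c\in C$, there is $l\ge1$ with $w+lc\in C$.
\item If $K$ is a submonoid of the group $W$ disjoint from $C$, there is a morphism $\lambda\colon W\to\RR$ such that $\lambda(u)=1$, $\lambda$ is nonpositive on $K$, and $(e^{-\lambda})^\sharp$ restricts to a character of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $w=y-y'$ with $y,y'\in C$, and $y'+z=kc$ with $z\in M$. Then $w+(k+1)c=y+z+c\in C$.

For (2), put $P=(C\cup\{o\})-K$. Since $C\cap K=\emptyset$, we have $-ku\notin P$ for all $k\ge1$. Hence $ku\mapsto k$ is a well-defined morphism on $\ZZ u$, nonnegative on $\ZZ u\cap P$. By (1), $W=\ZZ u-P$, so Lemma~\ref{hahn-banach} gives an extension $\lambda$ that is nonnegative on $P$. If $z\in M$ and $z\preceq o$, then $nz+u\in C$ for all $n$. Thus $n\lambda(z+o)+1\ge0$ for all $n$, and $\lambda(z+o)\ge0$.
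\end{proof}

\section{The dual of a module}\label{sec-dual}

The circle detects supports and the groups lying over them. The interior of the disc also detects which elements of these groups belong to the module, and this is enough to detect isomorphisms.

\begin{proposition}\label{conservative}
Suppose that $2$ and $3$ are comaximal in $A$. A morphism $j\colon M\to N$ of $A$-modules is an isomorphism if $j^*\colon N^*\to M^*$ is bijective.
\end{proposition}

\begin{proof}
We regard modules as submodules of their hulls, by Lemma~\ref{embedding}. Characters separate the elements of $M$: elements of different classes are separated by the indicator of a face, and distinct elements of the same class $W$ of $\widehat M$ by $\theta^\sharp$ for some $\theta\colon W\to\UU$. As $j^*$ is surjective, $j$ is injective. We may thus suppose that $M\subseteq N$, and that every character of $M$ extends uniquely to $N$.

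Let $x\in N$, let $W$ be its class in $\widehat N$, with identity $o$, and put $C=M\cap W$. We verify the hypotheses of Lemma~\ref{separation}. Let $F=\{z\in N:z\preceq x\}$, and let $F'$ be the down-closure of $M\cap F$ in $N$. The characters $1_F$ and $1_{F'}$ agree on $M$, so $F=F'$. Hence $x\le u$ for some $u\in M\cap F$, and $u\in C$.

If $C-C\ne W$, there is a nontrivial $\theta\colon W\to\UU$ that is trivial on $C$. For $z\in M\cap F$ we have $\theta(z+o)=\theta(z+u)/\theta(u)=1$. So $\theta^\sharp$ and $1_F$ agree on $M$, and hence on $N$. This is impossible, as $N\cap W$ generates $W$. Thus $W=C-C$.

For $c\in C$, the indicator of the face of $M$ generated by $c$ extends to $N$. The extension is nonzero at $c$, hence on all of $C$. Thus $C$ lies in a single class of $M$.

Now let $K=\{o,x,2x,\dots\}$, and suppose that $K\cap C=\emptyset$. Take $\lambda$ as in Lemma~\ref{separation}(2), and extend the resulting character of $M$ to a character $\chi$ of $N$. Since $x+y=y'$ for some $y,y'\in C$, we have $|\chi(x)|=e^{-\lambda(x)}\ge1$. But $u\preceq x$ in $N$ and $|\chi(u)|=e^{-1}<1$, a contradiction.

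So there is some $c\in K\cap C$, and $x+lc\in C$ for some $l\ge1$ by Lemma~\ref{separation}(1). If $c=o$, then $x\in M$. Otherwise $c=nx$ with $n\ge1$, and $M$ contains $nx$ and $(ln+1)x$. It then contains all sufficiently large multiples of $x$, and $x\in M$ by Lemma~\ref{eventual}.
\end{proof}

\section{Descent via duality}\label{sec-descent}

We now relate the splitting of $f^*$ to the extension of characters. Write $Q=A^*$, and let $\ev\in Q^*$ be evaluation at $1$. A character $\chi$ of an $A$-module $M$ has a \emph{transpose} $g\colon M\to Q$, the linear map with $g(x)(a)=\chi(ax)$, and $\chi=\ev\circ g$.

\begin{lemma}\label{splitting}
The following are equivalent for a morphism of semirings $f\colon A\to B$.
\begin{enumerate}
\item The character $\ev$ extends along $\eta_Q\colon Q\to TQ$.
\item $f$ is dually split.
\item There are $A$-linear maps $\sigma_M\colon M^*\to(TM)^*$ such that, for all $\chi\in M^*$ and all linear maps $h\colon L\to M$,
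\[
\sigma_M(\chi)\circ\eta_M=\chi,\qquad\sigma_M(\chi)\circ Th=\sigma_L(\chi\circ h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Theta$ extends $\ev$, then $\sigma(\chi)(b)=\Theta(b\otimes\chi)$ defines a linear section $\sigma$ of $f^*$. Given such a section, let $\sigma_M$ be the induced map $M^*\cong\Hom_A(M,A^*)\to\Hom_A(M,B^*)\cong(TM)^*$. Finally, given (3), the character $\sigma_Q(\ev)$ extends $\ev$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent-theorem}]
If $f$ is a descent morphism, then $\eta_Q$ is an equaliser. Hence $f$ is dually split by Corollary~\ref{extension}(1) and Lemma~\ref{splitting}.

Conversely, suppose that $f$ is dually split and that $2$ and $3$ are comaximal. Let $\iota\colon M'\to TM$ be the equaliser of $\eta_{TM}$ and $T\eta_M$, and write $\eta_M=\iota\circ j$. The map $j^*$ is surjective, since $\chi=\sigma_M(\chi)\circ\iota\circ j$. Any $\psi\in M'^*$ extends to some $\Psi\in(TM)^*$ by Corollary~\ref{extension}(1), and
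\[
\psi=\sigma_{TM}(\Psi)\circ\eta_{TM}\circ\iota=\sigma_{TM}(\Psi)\circ T\eta_M\circ\iota=\sigma_M(\psi\circ j)\circ\iota.
\]
Thus $j^*$ is injective too, and $j$ is an isomorphism by Proposition~\ref{conservative}.
\end{proof}

\section{Effectivity via supports}\label{sec-effective}

Throughout this section, $2$ and $3$ are comaximal in $A$, the morphism $f$ is a descent morphism, and maps $\sigma_M$ are chosen as in Lemma~\ref{splitting}. We consider a descent datum $(N,\rho)$ with invariants $i\colon M\to N$, and abbreviate $\eta_N$ to $\eta$.

\subsection{Averaging characters}

The splitting does not provide a projection of $N$ onto its invariants, but it does provide a substitute on characters.

\begin{definition}
The \emph{average} of $\chi\in N^*$ is the character $\chi\av=\sigma_N(\chi)\circ\rho$ of $N$.
\end{definition}

Averaging is $A$-linear; in particular, $(\chi\psi)\av=\chi\av\psi\av$. Naturality of $\sigma$ and the laws for $\rho$ give
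\begin{align}
\chi\av(bm)&=\sigma_M(\chi|_M)(b\otimes m)&&(b\in B,\ m\in M),\label{on-invariants}\\
(\Theta\circ\eta)\av&=(\Theta\circ\rho)\av&&(\Theta\in(TN)^*).\label{coequalises}
\end{align}

\begin{lemma}\label{criterion}
If characters of $N$ that agree on $M$ always have the same average, then the counit $\varepsilon\colon TM\to N$ is an isomorphism.
\end{lemma}

\begin{proof}
The restriction $i^*$ is surjective by Corollary~\ref{extension}(1), so there is a linear map $s\colon M^*\to N^*$ with $s(\chi|_M)=\chi\av$. We have $i^*s=1$ by \eqref{on-invariants}, while $\eta^*\sigma_N=1$ and $\rho^*\sigma_N=si^*$. Thus $i^*$ is a split coequaliser of $\eta^*$ and $\rho^*$. Applying $\Hom_A(B,-)$ shows that $(Ti)^*$ is a coequaliser of $(T\eta)^*$ and $(T\rho)^*$.

On the other hand, $\rho$ is an equaliser of $T\eta$ and $T\rho$ that is split by the actions of $B$ on $N$ and $TN$. Hence $\rho^*$ is a coequaliser of the same pair. Since $\rho\circ\varepsilon=Ti$, the map $\varepsilon^*$ is bijective, and Proposition~\ref{conservative} applies.
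\end{proof}

\subsection{Regular descent data}

We pass from supports to modules in two steps, the first of which concerns the groups lying over the supports.

\begin{proposition}\label{regular-data}
If $N$ is regular and $S(N)$ is generated by its invariants, then $N$ is effective.
\end{proposition}

\begin{proof}
For regular modules, $x\mapsto x-x$ naturally identifies supports with idempotents. The hypothesis therefore says that every idempotent of $N$ is a $B$-linear combination of invariant idempotents.

Let $\chi,\psi\in N^*$ agree on $M$. Both take values in $\UU\cup\{0\}$. Let $Y$ be the submonoid of invariant idempotents $y$ with $\chi(y)=1$, and let $F$ be its down-closure in $N$. The characters $|\chi|$ and $1_F$ agree on invariant idempotents, and hence on $M$. By \eqref{on-invariants} and the hypothesis, their averages agree on all idempotents. These averages take values in $\{0,1\}$, since averaging is multiplicative, and so are constant on classes. Thus $|\chi|\av=(1_F)\av$, and
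\[
\chi\av=(\chi\cdot|\chi|)\av=(\chi\cdot1_F)\av.
\]
The same holds for $\psi$. Replacing $\chi$ and $\psi$ by their products with $1_F$, we may suppose that each is nonzero precisely on $F$.

Let $G$ be the down-closure of $\eta(Y)=\rho(Y)$ in $TN$. This is a face, and $\eta^{-1}(G)=F=\rho^{-1}(G)$ because $\mu$ is a common retraction of $\eta$ and $\rho$. Consider the group morphism
\[
d=\eta-\rho\colon F\gp\to G\gp.
\]
As $F$ is regular, every element of $F\gp$ is represented by some $x\in F$. If $d(x)=0$, then $\eta(x)+\eta(y)=\rho(x)+\rho(y)$ for some $y\in Y$. In that case $x+y\in M$, and so $\chi(x)=\chi(x+y)=\psi(x+y)=\psi(x)$. Thus $\chi/\psi\colon F\gp\to\UU$ is trivial on the kernel of $d$. Since $\UU$ is divisible, $\chi/\psi=\theta\circ d$ for some $\theta\colon G\gp\to\UU$.

Let $\Theta\in(TN)^*$ be given by $\theta$ on $G$ and by zero elsewhere, and let $\overline\Theta$ be its complex conjugate. Then
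\[
\chi=\psi\cdot(\Theta\circ\eta)\cdot(\overline\Theta\circ\rho),
\qquad
\psi=\psi\cdot(\Theta\circ\eta)\cdot(\overline\Theta\circ\eta).
\]
Hence $\chi\av=\psi\av$ by \eqref{coequalises}, and Lemma~\ref{criterion} applies.
\end{proof}

\subsection{The effectivity theorem}

The second step concerns positivity: we must show that enough of the invariants of $\widehat N$ lie in $N$.

\begin{proposition}\label{all-data}
If $S(N)$ is generated by its invariants, then $N$ is effective.
\end{proposition}

\begin{proof}
Let $V$ be the module of invariants of $\widehat N$. By Lemma~\ref{embedding}, $N\subseteq\widehat N$ and $TN\subseteq T\widehat N$, so $M=N\cap V$. By Proposition~\ref{regular-data}, $\widehat N$ is generated over $B$ by $V$.

Let $\chi,\psi\in N^*$ have transposes $g,h\colon N\to Q$. We claim that
\begin{equation}\label{hull-test}
\widehat g|_V=\widehat h|_V\quad\implies\quad\chi\av=\psi\av.
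\end{equation}
Indeed, under this assumption the $B$-linear maps $T\widehat g\circ\widehat\rho$ and $T\widehat h\circ\widehat\rho$ agree on $V$, and hence on $\widehat N$. As $TQ\subseteq T\widehat Q$, we get $Tg\circ\rho=Th\circ\rho$. The claim follows, since $\chi\av=\sigma_Q(\ev)\circ Tg\circ\rho$, and likewise for $\psi$.

Next, let $o\in V$ be idempotent, and let $W$ be its class in $\widehat N$. We show that $M$ meets $W$. Put $C=N\cap W$, which is a class of $N$ with $W=C-C$, and put $K=V\cap W$, which is a subgroup of $W$. Suppose that $C\cap K=\emptyset$, and choose $u\in C$. Lemma~\ref{separation}(2) gives $\lambda\colon W\to\RR$, vanishing on $K$, such that $(e^{-\lambda})^\sharp$ restricts to a character $\chi$ of $N$ with $\chi(u)=e^{-1}$. Let $g$ be its transpose.

Take $v\in V$, and write $v=x-y$ with $x\asymp y$ in $N$. For $a\in A$ we have $ax\asymp ay\asymp av$. If $av\not\preceq o$, then $\chi(ax)=\chi(ay)=0$. If $av\preceq o$, then $av+o\in K$, and again $\chi(ax)=\chi(ay)$. Thus $g(x)=g(y)$, and $\widehat g(v)$ is idempotent. It follows that $\widehat g$ and $2\widehat g$ agree on $V$. Since $2g$ is the transpose of $\chi^2$, \eqref{hull-test} gives $\chi\av=(\chi\av)^2$, so that $\chi\av$ takes values in $\{0,1\}$.

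However, $u\asymp o$ and $o$ is invariant, so $\rho(u)\asymp\eta(u)$ in $T\widehat N$, and hence in $TN$. The character $\sigma_N(\chi)$ takes the value $e^{-1}$ at $\eta(u)$. Its value $\chi\av(u)$ at $\rho(u)$ therefore has modulus strictly between $0$ and $1$. This contradiction shows that $M$ meets $W$.

Finally, let $v\in V$. By what we have just shown, applied to $o=v-v$, there is $m\in M$ with $m\asymp v$. By Lemma~\ref{separation}(1), $v+lm\in N\cap V=M$ for some $l\ge1$. Thus $v=(v+lm)-lm$ is a difference of elements of $M$. If two characters of $N$ agree on $M$, then so do their transposes, whose extensions to $\widehat N$ consequently agree on $V$. We conclude by \eqref{hull-test} and Lemma~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effectivity-theorem}]
The implications from (1) to (2) and from (2) to (3) are immediate, and (3) implies (1) by Proposition~\ref{all-data}.

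For the last statement, note that the $S(A)$-modules are the idempotent $A$-modules, and that the descent data for $S(f)$ are the idempotent descent data for $f$, with the same base change and invariants. Hence $S(f)$ is an effective descent morphism if $f$ is, and in that case $f$ is dually split by Theorem~\ref{descent-theorem}. Conversely, if $f$ is dually split, then it is a descent morphism. If moreover $S(f)$ is an effective descent morphism, then every descent datum for $f$ satisfies (3), and so is effective.
\end{proof}

\begin{thebibliography}{Mes12}

\bibitem[Bor16]{Bor16}
J.~Borger, \emph{Witt vectors, semirings, and total positivity}, in: Absolute Arithmetic and $\mathbb F_1$-Geometry, European Mathematical Society, 2016.

\bibitem[BJ24]{BJ24}
J.~Borger and J.~Jun, \emph{Facets of module theory over semirings}, preprint, 2024.

\bibitem[CP61]{CP61}
A.~H. Clifford and G.~B. Preston, \emph{The Algebraic Theory of Semigroups}, Vol.~I, American Mathematical Society, 1961.

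\bibitem[GG16]{GG16}
J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of tropical varieties}, Duke Math. J. \textbf{165} (2016), 3379--3433.

\bibitem[Goo86]{Goo86}
K.~R. Goodearl, \emph{Partially Ordered Abelian Groups with Interpolation}, American Mathematical Society, 1986.

\bibitem[HZ56]{HZ56}
E.~Hewitt and H.~S. Zuckerman, \emph{The $l_1$-algebra of a commutative semigroup}, Trans. Amer. Math. Soc. \textbf{83} (1956), 70--97.

\bibitem[JT04]{JT04}
G.~Janelidze and W.~Tholen, \emph{Facets of descent III: monadic descent for rings and algebras}, Appl. Categ. Structures \textbf{12} (2004), 461--477.

\bibitem[JT84]{JT84}
A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem. Amer. Math. Soc. \textbf{51} (1984), no.~309.

\bibitem[Mes00]{Mes00}
B.~Mesablishvili, \emph{Pure morphisms of commutative rings are effective descent morphisms for modules -- a new proof}, Theory Appl. Categ. \textbf{7} (2000), 38--42.

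\bibitem[Mes12]{Mes12}
B.~Mesablishvili, \emph{Descent in monoidal categories}, Theory Appl. Categ. \textbf{27} (2012), 210--221.

\bibitem[Oli70]{Oli70}
J.-P. Olivier, \emph{Descente par morphismes purs}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 821--823.

\bibitem[Ros59]{Ros59}
K.~A. Ross, \emph{A note on extending semicharacters on semigroups}, Proc. Amer. Math. Soc. \textbf{10} (1959), 579--583.

\bibitem[TV09]{TV09}
B.~To\"en and M.~Vaqui\'e, \emph{Au-dessous de $\operatorname{Spec}\ZZ$}, J. K-Theory \textbf{3} (2009), 437--500.

\end{thebibliography}

\end{document}
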